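\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{nota}{Notation}

\title[Surfaces with $K^2=6$ and $p_g=4$]{A hypersurface of degree $28$
and the moduli space of surfaces with $K^2=6$ and $p_g=4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section*{Introduction}

The study of complex surfaces of general type with $p_g=4$ by means of
their canonical map goes back to Enriques (\cite{enr}, Chapter VIII). For
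small $K^2$ one can list the possible behaviours of this map, and the list
stratifies the moduli space. It is harder to decide how the strata fit
together.

For $K^2=5$ this was done by Horikawa in \cite{Q}. For $K^2=6$ he found
eleven nonempty strata, and the specializations he established among them
show that each of the three sets
\begin{equation}\label{three}
\begin{gathered}
I_a\cup I_b\cup IV_{a_1}\cup IV_{a_2}\cup IV_{b_1}\cup IV_{b_2},\\
III_a\cup III_b\cup V_1\cup V_2,\qquad\qquad II
\end{gathered}
\end{equation}
lies in a single connected component of the moduli space (\cite{horIII};
see also the diagram in the introduction of \cite{BCP}). Only $II$ and
$III_b$ will concern us, and they are described in Definition \ref{strata}.

\begin{nota}
For two strata $A$ and $B$ one writes, after Horikawa, $A\ra B$ if the
closure of $A$ contains a point of $B$.
\end{nota}

The purpose of this note is to give a short proof of the following theorem
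of Bauer, Catanese and Pignatelli (\cite{BCP}).

\begin{teo}\label{main}
We have $II\ra III_b$, and the moduli space of minimal surfaces of general
type with $p_g=4$, $K^2=6$ has at most two connected components.
\end{teo}

They also ask whether this moduli space is disconnected, a question which
is not addressed here.

The proof in \cite{BCP} deforms the semicanonical ring of a surface of type
$III_b$, which is Gorenstein of codimension $4$. The ring is first computed
on a curve of genus $3$, written in a Pfaffian format and lifted to a
surface. One then determines the singularities of this surface and resolves
its branch curve in order to recognize its type. Flatness of the
deformation comes from the control that the format gives over nine
equations and sixteen syzygies.

We shall need one equation and no syzygies. The first observation is that
the quasi-smooth hypersurface
\[
X=\{w^2=z^7+xy^9+x^{28}\}\subset\PP(1,3,4,14)
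\]
is of type $III_b$. It has an automorphism of order $3$, fixing a singular
point of type $A_2$. The second observation is that no obstruction is
invariant under this automorphism, so that the $A_2$ point can be smoothed
equivariantly. It then splits into three fixed points. These absorb all the
six intersections of two canonical curves, and leave no room for a base
point of the canonical system. The deformed surface is therefore of type
$II$. The three sections carry out these three steps.

The surface $X$ was found by specializing the equations of \cite{BCP},
Theorem 4.1 (take $P_3=z$, $P_4=w$, $P_9=x_0^9+x_1^9$ in the notation used
there), and singular points of types $A_1$ and $A_2$ already appear in the
proof of that theorem. The comparison of local and global deformations for
surfaces with rational double points is due to Burns and Wahl (\cite{BW}),
and was applied to weighted hypersurfaces by Catanese (\cite{nonred}). The
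idea of using a group action to get around a nonzero obstruction space is
also known, see for instance Lee and Park (\cite{LP}).

No result of \cite{BCP} is used. As there, Horikawa's classification
\eqref{three} serves to pass from $II\ra III_b$ to the bound on the number
of components. Apart from this we quote only general facts on weighted
hypersurfaces and on deformations, which are recalled where they are
needed.

\section{A surface of type $III_b$}

We work with canonical models, that is, projective surfaces with at most
rational double points and ample canonical divisor. The two strata of
Horikawa that we need are the following (\cite{horIII}; we use the
formulation of \cite{BCP}, Definition 1.3).

\begin{df}\label{strata}
A canonical model with $K^2=6$, $p_g=4$ is
\begin{itemize}
\item of type $II$ if $|K|$ has no base points and the canonical map has
degree $3$;
\item of type $III_b$ if the base locus of $|K|$ is one singular point, the
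canonical map has degree $2$ onto a quadric cone, and there is no pencil of
curves of genus $2$.
\end{itemize}
\end{df}

Recall (\cite{dolg}, \cite{fletcher}) that a well formed quasi-smooth
hypersurface $X$ of degree $d$ in $\PP(a_0,\dots,a_3)$, with graded
coordinate ring $R$, has $\omega_X\cong\hol_X(d-\sum a_i)$ and
$\hol_X(1)^2=d/\prod a_i$, and that
\begin{equation}\label{coh}
H^0(X,\hol_X(n))=R_n,\qquad H^1(X,\hol_X(n))=0\qquad (n\in\ZZ).
\end{equation}

From now on $x,y,z,w$ have weights $1,3,4,14$, and
\[
R=\CC[x,y,z,w]/(w^2-z^7-xy^9-x^{28}),\qquad X=\operatorname{Proj}R.
\]

\begin{prop}\label{central}
$X$ is a canonical model with $K^2=6$, $p_g=4$, of type $III_b$. Its
singular points are $N=(0:0:1:1)$, of type $A_1$, and $P=(0:1:0:0)$, of
type $A_2$.
\end{prop}

\begin{proof}
The partial derivatives of the equation vanish simultaneously only at the
origin, so $X$ is quasi-smooth. A point with nontrivial stabilizer in
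$\CC^*$ has $x=y=0$ or $x=z=w=0$, hence is $N$ or $P$. In particular $X$ is
well formed. At $N$ the stabilizer has order $2$ and acts by $-1$ on the
local coordinates $x,y$ of the slice $z=1$. At $P$ it has order $3$ and
acts with weights $(1,2)$ on the local coordinates $z,w$ of the slice
$y=1$. This gives the two singularities.

Thus $\omega_X\cong\hol_X(6)$ is ample,
$K_X^2=6^2\cdot 28/(3\cdot4\cdot14)=6$, and $H^0(X,\omega_X)$ has the basis
\begin{equation}\label{basis}
y^2,\quad x^3y,\quad x^6,\quad x^2z.
\end{equation}
The only base point is $N$. On the chart $x=1$ the surface is
$w^2=z^7+y^9+1$ and the canonical map is $(y^2:y:1:z)$. It has degree $2$
onto a quadric cone, whose lines are given by $y=\text{const}$, and over a
general line lies an irreducible curve of genus $3$.

Suppose that $F$ is a general member of a pencil of curves of genus $2$. On
a smooth model where the pencil is a fibration, the canonical bundle
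restricts to $\omega_F$. Since $h^0(\omega_F)=2$, the canonical map sends
$F$ onto a line, which is a general line of the cone. Then $F$ has genus
$3$, a contradiction.
\end{proof}

\section{On deformations preserving an automorphism of order $3$}

Let $\zeta=e^{2\pi i/3}$, and let $G\cong\ZZ/3$ be generated by
\[
\sigma(x:y:z:w)=(x:\zeta y:z:w).
\]
We say that a function or a form has \emph{character} $k\in\ZZ/3$ if
$\sigma^*$ multiplies it by $\zeta^k$.

On the chart $x=1$ the isomorphism $\hol_X(6)\cong\omega_X$ is
multiplication by $dy\wedge dz/w$, which has character $1$. Hence a
monomial in $R_{6m}$ of degree $j$ in $y$, viewed as an $m$-canonical form,
has character $j+m$.

The singularity $(X,P)$ is $ab=c^3$, where the functions
\[
a=z^3/y^4,\qquad b=w^3/y^{14},\qquad c=zw/y^6
\]
have characters $2,1,0$. In particular its smoothing $ab-c^3=t$ is
$G$-invariant. The obstruction to globalizing this smoothing is governed by
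the tangent sheaf $\Theta_X$.

\begin{lem}\label{vanishing}
$H^2(X,\Theta_X)^G=0$.
\end{lem}

\begin{proof}
By Serre duality $H^2(X,\Theta_X)$ is dual to $\Hom(\Theta_X,\omega_X)$,
which injects into $H^0(U,\Omega^1_U\otimes\omega_U)$ for
$U=X\setminus\{N,P\}$. We show that the last space has no nonzero invariant
element.

Let $C\subset\CC^4\setminus\{0\}$ be the punctured affine cone over $X$, a
smooth threefold. An invariant section of
$\Omega^1_U\otimes\omega_U\cong\Omega^1_U(6)$ pulls back to a $1$-form
$\eta$ of weight $6$ and character $2$, whose contraction with the Euler
vector field is zero. This form is regular outside two curves, hence on all
of $C$.

By \eqref{coh} we have $H^0(C,\hol_C)=R$ and $H^1(C,\hol_C)=0$. The
conormal sequence
\[
0\ra\hol_C\ra\Omega^1_{\CC^4}|_C\ra\Omega^1_C\ra0
\]
then shows that $\eta$ is the restriction of a polynomial $1$-form, which
we may take of weight $6$ and character $2$. Each of its terms contains at
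least two factors $y$ or $dy$, and two such factors already have weight
$6$. So $\eta=\lambda y\,dy$ with $\lambda\in\CC$. Its contraction with the
Euler field is $3\lambda y^2$, whence $\lambda=0$.
\end{proof}

We now recall some general deformation theory (\cite{grauert}, \cite{pal};
see \cite{guide} for an account in the case of canonical models). The
surface $X$ has a semiuniversal deformation over an analytic germ
$\Def(X)$, and it is universal because $H^0(X,\Theta_X)=0$, as for every
canonical model. Hence $G$ acts on this family, and it acts fibrewise over
the fixed subspace $\Def(X)^G$. Put $T^i=\Ext^i(\Omega^1_X,\hol_X)$. Since
$X$ has isolated hypersurface singularities, $T^1$ is the tangent space of
$\Def(X)$, the obstructions lie in $T^2$, and there is a natural exact
sequence
\begin{equation}\label{ltg}
T^1\ra T^1_P\oplus T^1_N\ra H^2(X,\Theta_X)\ra T^2\ra0,
\end{equation}
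where $T^1_P$, $T^1_N$ are the spaces of first order deformations of the
two singular points.

\begin{prop}\label{smoothing}
There is a flat proper family $\pi\colon\X\ra\Delta$ over a disk, with
central fibre $X$ and with a fibrewise action of $G$ extending the given
one, such that
\begin{itemize}
\item[(i)] the threefold $\X$ is smooth at $P$;
\item[(ii)] for small $t\ne0$ the fibre $X_t$ contains three distinct fixed
points $P_1,P_2,P_3$ of $G$, which tend to $P$ as $t\ra0$.
\end{itemize}
\end{prop}

\begin{proof}
Take invariants in \eqref{ltg}. By Lemma \ref{vanishing} we have
$(T^2)^G=0$, and some $\theta\in(T^1)^G$ induces at $P$ the class of
$ab-c^3=t$.

The germ $\Def(X)^G$, whose tangent space is $(T^1)^G$, is smooth. Indeed,
the obstruction to lifting an invariant deformation along a small extension
of Artin rings is invariant, hence zero. The liftings then form an affine
space on which $G$ acts by affine maps, and the barycentre of an orbit is
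an invariant lifting.

Let $\X$ be the restriction of the universal family to a disk in
$\Def(X)^G$ with coordinate $t$ and tangent vector $\theta$. Extend $a,b,c$
to functions on $(\X,P)$ with the same characters. By the choice of
$\theta$, the germ $(\X,P)$ is a hypersurface
\[
ab-c^3=t\,e(a,b,c,t),\qquad e(0)\neq0.
\]
So it is smooth, with local coordinates $a,b,c$. The fixed locus of $G$ is
the axis $a=b=0$, and on it $t$ is a unit times $c^3$. This gives (ii).
\end{proof}

\begin{oss}
The quotient $X/G$ is a K3 surface, of degree $28$ in $\PP(1,9,4,14)$. The
passage to invariants cannot be omitted in Lemma \ref{vanishing}: the form
$x^2(3y\,dx-x\,dy)$ shows that $H^2(X,\Theta_X)\ne0$.
\end{oss}

\section{The general fibre of the family}

Let $\pi\colon\X\ra\Delta$ be as in Proposition \ref{smoothing}; we shrink
$\Delta$ whenever necessary. Having rational double points and ample
canonical divisor are open conditions, so every $X_t$ is a canonical model
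with $K^2=6$.

By \eqref{coh} we have $H^1(X,\omega_X^m)=0$ for all $m$. Therefore
$E_m=\pi_*\omega_{\X/\Delta}^m$ is free, with fibres
$H^0(X_t,\omega_{X_t}^m)$, and in particular $p_g(X_t)=4$. Moreover $E_m$
is the direct sum of three free summands, one for each character.

\begin{lem}\label{cone}
The forms \eqref{basis} extend to a basis $s_0,s_1,s_2,s_3$ of $E_1$, of
characters $0,2,1,1$, such that $s_1^2=s_0s_2$.
\end{lem}

\begin{proof}
Take any extensions with these characters. The monomials in $R_{12}$ which
give bicanonical forms of character $1$ are those of degree $2$ in $y$,
namely $y^2\cdot x^6$ and $y^2\cdot x^2z$. So $s_0s_2$, $s_0s_3$ is a basis
of the summand of $E_2$ of character $1$. This summand contains $s_1^2$,
whence
\[
s_1^2=s_0\,(\alpha(t)s_2+\beta(t)s_3),\qquad \alpha(0)=1,\quad\beta(0)=0.
\]
Now replace $s_2$ by $\alpha s_2+\beta s_3$.
\end{proof}

\begin{lem}\label{finite}
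For small $t\neq0$ the sections $s_2$ and $s_3$ have only finitely many
common zeros on $X_t$.
\end{lem}

\begin{proof}
Otherwise, since $\pi$ is proper, $\{s_2=s_3=0\}\subset\X$ contains an
irreducible surface $D$ which meets $X$. The set $D\cap X$ has positive
dimension and lies in the irreducible curve $\{x=0\}$, so it is this curve
and contains $P$. As $\X$ is smooth at $P$ and $s_0(P)\ne0$, the functions
$s_2/s_0$ and $s_3/s_0$ have a common factor in $\hol_{\X,P}$ vanishing at
$P$.

Restrict this factor to $X$ and use the slice $y=1$. We get a nonunit
\[
g\in\hol_{X,P}=\CC\{z^3,zw,w^3\}\subset\CC\{z,w\}
\]
dividing $x^6$ and $x^2z$. On the slice $x(1+x^{27})=w^2-z^7$, so $x$ is a
prime element of $\CC\{z,w\}$ which does not divide $z$. Hence $g$ equals
$x$ or $x^2$ up to a unit of $\CC\{z,w\}$, and its term of lowest order is
a nonzero multiple of $w^2$ or $w^4$. This is impossible for an element of
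$\CC\{z^3,zw,w^3\}$.
\end{proof}

\begin{teo}\label{family}
The central fibre of $\pi$ is of type $III_b$, and $X_t$ is of type $II$
for all small $t\neq0$.
\end{teo}

\begin{proof}
The first assertion is Proposition \ref{central}. Fix a small $t\ne0$. The
points $P_1,P_2,P_3$ are close to $P$, so $s_0$ does not vanish at them.
They are fixed by $G$, so the functions $s_1/s_0$ and $s_3/s_0$, whose
characters are nonzero, do vanish at them. Consequently
$s_2/s_0=(s_1/s_0)^2$ lies in the square of the maximal ideal of each
$P_i$.

The canonical curves $\{s_2=0\}$ and $\{s_3=0\}$ on $X_t$ have no common
component, by Lemma \ref{finite}, and we have just seen that they meet with
multiplicity at least $2$ at each of the three points $P_i$. Since
$K_{X_t}^2=6$, they meet nowhere else. But $s_0(P_i)\neq0$, so $|K_{X_t}|$
has no base points.

As $K_{X_t}$ is ample, the canonical map is a finite morphism. By Lemma
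\ref{cone} its image is the quadric cone $s_1^2=s_0s_2$, so its degree is
$6/2=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The family $\pi$ induces a holomorphic map from $\Delta$ to the moduli
space. By Theorem \ref{family} it sends $0$ into $III_b$ and every other
point into $II$, so $II\ra III_b$. (A finite base change and a simultaneous
resolution of the rational double points, see \cite{tyu}, give the
corresponding deformation of the smooth minimal models.) The last two of
the three sets \eqref{three} thus lie in the same connected component, and
there are at most two components.
\end{proof}

\end{document}
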